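\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\idty}{\mathbf{1}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\FVI}{FVI}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the Spectral Measure of the Thue--Morse Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

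\begin{abstract}
We show that the spectral measure of the Thue--Morse Hamiltonian has dimension zero at every nonzero coupling, although the spectrum has dimension one.
The measure is equivalent to the logarithmic Hausdorff measure on the set of type-II energies, which solves a problem of Liu, Qu, and Yao.
We also show that the bulk of every wave packet covers a distance of order $\log^2 t$ by time $t$.
Both results persist under sieving.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting and Main Results}

A bounded potential $V:\bbZ\to\bbR$ defines a Schr\"odinger operator $H=\Delta+V$ on $\ell^2(\bbZ)$, where $[\Delta\psi](n)=\psi(n-1)+\psi(n+1)$.
By \emph{the spectral measure} of $H$ we mean the sum $\mu$ of the spectral measures of $\delta_0$ and $\delta_{-1}$.
The spectral measure of any other vector is absolutely continuous with respect to $\mu$.

Let $S:0\mapsto 01$, $1\mapsto 10$ be the Thue--Morse substitution.
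The word $S^{2k+2}(0)$ begins and ends with $S^{2k}(0)$, so there is a two-sided sequence
\begin{equation}\label{eq:omegastar}
\omega_\star=\lim_{k\to\infty}S^{2k}(0)\,|\,S^{2k}(0)=\cdots 1001\,0110\,|\,0110\,1001\cdots,
\end{equation}
where the bar separates the sites $-1$ and $0$.
As in \cite{LL,LQ,LQY}, the \emph{Thue--Morse Hamiltonian} with coupling $\lambda\neq0$ is $H_\lambda=\Delta+\lambda(-1)^{\omega_\star}$.
Its spectrum is a Cantor set of zero Lebesgue measure \cite{Bel,BG} and it has no eigenvalues \cite{DP,HKS}, so $\mu$ is singular continuous.
The next question is the dimension of $\mu$.
For the Fibonacci Hamiltonian this dimension is positive \cite{DKL,JL}.
For the Thue--Morse Hamiltonian, the lack of any information about it was already pointed out in \cite{DT}.

Several results suggest that $\mu$ should be rather regular.
Transfer matrices are bounded at a dense set of energies in the spectrum \cite{AP,DT}.
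The time-averaged $p$th moment of the position operator has growth exponent at least $p-1$ \cite{DT}.
Liu and Qu \cite{LQ} bounded the Hausdorff dimension of the spectrum from below independently of $\lambda$, and Liu and Lv \cite{LL} recently proved that this dimension equals one.

There is also evidence in the opposite direction.
Let $t_n(E)$ be the trace of the transfer matrix across $S^n(0)$.
Liu, Qu, and Yao \cite{LQY} introduced the set of \emph{type-II energies},
\begin{equation}\label{eq:typeII}
\Sigma_\II=\{E\in\bbR: |t_{2k}(E)|\le 2<|t_{2k+1}(E)| \text{ for all large }k\},
\end{equation}
and the set $\Sigma_\III$ defined in the same way with the parities exchanged.
They proved that both sets are uncountable and dense in the spectrum, that $\Sigma_\II$ has Hausdorff dimension zero, and that the lower local dimension of $\mu$ is zero on $\Sigma_\II$ and at least one on $\Sigma_\III$.
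They left open the problem of finding which part of the spectrum carries $\mu$; see the remark after \cite[Theorem~1.7]{LQY}.
Our main result solves this problem.

\begin{theorem}\label{t:main}
For every $\lambda\ne0$, the spectral measure of $H_\lambda$ satisfies
\[
\mu(\bbR\setminus\Sigma_\II)=0 .
\]
It has Hausdorff dimension zero and packing dimension zero.
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item As far as we know, it was not previously known that $\mu(\Sigma_\II)>0$ for any $\lambda$, nor that $\mu$ has dimension less than one.
\item No largeness of $\lambda$ is needed. The method of \cite{DKL,JL}, which derives Hausdorff continuity from power-law bounds on solutions, therefore cannot succeed for $H_\lambda$ at any coupling.
\end{enumerate}
\end{remark}

In view of the moment bound in \cite{DT}, one might expect wave packets to spread at a power-law rate.
Only a vanishing fraction of the packet does so.
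We write $\chi_X$ for the indicator function of a set $X\subseteq\bbZ$.

\begin{theorem}\label{t:main2}
Let $\lambda\neq0$ and $H=H_\lambda$. For every $\psi\in\ell^2(\bbZ)$,
\begin{align}
\lim_{R\to\infty}\ \limsup_{t\to\infty}\ \big\|\chi_{\{|n|>R\log^2t\}}e^{-itH}\psi\big\|&=0,\label{eq:upper}\\
\lim_{r\downarrow0}\ \limsup_{T\to\infty}\ \frac1T\int_0^T\big\|\chi_{\{|n|\le r\log^2T\}}e^{-itH}\psi\big\|^2\,dt&=0.\label{eq:lower}
\end{align}
\end{theorem}

\begin{remark}
Thus the typical displacement has order exactly $\log^2t$, the scale of Sinai's walk in a random environment \cite{Sinai}.
The upper bound \eqref{eq:upper} involves no time average.
\end{remark}

Our starting point is the idea behind the work of Fillman and Luna \cite{FL} on the sieved Fibonacci Hamiltonian; see also \cite{DFG}.
After transfer matrices are grouped into blocks, the Fricke--Vogt invariant becomes a function of the energy, and it acts as a local coupling constant.
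In \cite{FL}, its zeros produce full dimension, and its large values produce dimension close to zero in another part of the same spectrum.

For the Thue--Morse substitution this quantity also changes with the block size, and the full dimension in \cite{LL} comes from energies at which it stays small.
We show that the spectral weight of a periodic band is essentially its length times the fourth root of one plus the invariant.
The total length of the bands tends to zero while their total weight is fixed, so the weight has to move to bands with a large invariant.
We then show that almost none of it ever leaves them.

\subsection{Results for the Sieved Thue--Morse Hamiltonian}

We prove sharper statements for a larger class of potentials.
Let $\Omega\subseteq\{0,1\}^\bbZ$ be the closure of the shift orbit of $\omega_\star$.
Fix $\ell\in\bbN$ and two \emph{distinct} words $v_0,v_1\in\bbR^\ell$.
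For $\omega\in\Omega$, let $V_\omega$ be the potential that reads $v_{\omega(n)}$ on $[\ell n,\ell n+\ell)$ for each $n\in\bbZ$.
Put $H_\omega=\Delta+V_\omega$, and let $\mu_\omega$ be its spectral measure.
The choice $\ell=1$, $v_0=\lambda$, $v_1=-\lambda$ gives $H_{\omega_\star}=H_\lambda$.
The choice $v_0=(0,\dots,0)$, $v_1=(\lambda,0,\dots,0)$ gives the $\ell$-fold sieve of $\lambda\omega$ in the sense of \cite{FL}.

Now $t_n$ denotes the trace of the transfer matrix across the word obtained from $S^n(0)$ by replacing each letter $a$ with $v_a$.
The sets $\Sigma_\II$ and $\Sigma_\III$ are defined as before.
Let $\calH^h$ be the Hausdorff measure with gauge function
\[
h(\varepsilon)=\frac1{\log(1/\varepsilon)},\qquad 0<\varepsilon<1 .
\]

\begin{theorem}\label{t:measure}
For all $\ell$ and all $v_0\ne v_1$, the measure $\mu=\mu_{\omega_\star}$ has the following properties.
\begin{enumerate}
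\item $\mu$ and the restriction of $\calH^h$ to $\Sigma_\II$ have the same null sets.
\item For $\mu$-almost every $E$, the ratio $\mu([E-\varepsilon,E+\varepsilon])/h(\varepsilon)$ converges to neither $0$ nor $\infty$ along any sequence $\varepsilon\downarrow0$.
\item $\Sigma_\II$ has packing dimension zero.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item Applying the theorem to the words $v_0v_1$ and $v_1v_0$ shows that $\mu_{S\omega_\star}$ is equivalent to $\calH^h$ restricted to $\Sigma_\III$.
So $\omega_\star$ and $S\omega_\star$, which agree on the right half-line, have mutually singular spectral measures.
\item Theorem~\ref{t:measure} concerns particular elements of $\Omega$.
It has the following consequence for generic $\omega$, but we make no claim about almost every $\omega$.
\end{enumerate}
\end{remark}

\begin{coro}\label{c:generic}
For every $\omega$ in a dense $G_\delta$ subset of $\Omega$, the measure $\mu_\omega$ is carried by a set of Hausdorff dimension zero.
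\end{coro}

The law of propagation is also independent of the two words.

\begin{theorem}\label{t:dynamics}
For all $\ell$ and all $v_0\neq v_1$, the operator $H=H_{\omega_\star}$ satisfies \eqref{eq:upper} and \eqref{eq:lower} for every $\psi\in\ell^2(\bbZ)$.
\end{theorem}

\section{Trace Map Formalism}

Write $V^0=V_{\omega_\star}$, $H=H_{\omega_\star}$, and $\mu^0=\mu=\mu_{\omega_\star}$.
It is convenient to treat at the same time the potential $V^1$ obtained by exchanging $v_0$ and $v_1$, and its spectral measure $\mu^1$.
Put $N_k=\ell4^k$.
For $a\in\{0,1\}$, let $V^a_k$ be the $N_k$-periodic potential that equals $V^a$ on $[0,N_k)$.
By \eqref{eq:omegastar},
\begin{equation}\label{eq:agree}
V^a_k=V^a\quad\text{on }[-N_k,N_k).
\end{equation}

For a solution $\phi$ of $(\Delta+V)\phi=E\phi$, put $\Phi(n)=(\phi(n),\phi(n-1))^\top$. Then
\[
\Phi(n+1)=Y_n\Phi(n),\qquad Y_n=\begin{bmatrix}E-V(n)&-1\\1&0\end{bmatrix}.
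\]
Let $A_k(E)$ and $B_k(E)$ be the products $Y_{N_k-1}\cdots Y_0$ for $V^0$ and $V^1$, respectively, so that
\[
A_{k+1}=A_kB_kB_kA_k,\qquad B_{k+1}=B_kA_kA_kB_k .
\]
From now on $k\geq1$, so $A_k$ and $B_k$ have the same trace. We set
\[
x_k=\tr A_k=t_{2k},\qquad y_k=\tr A_kB_k=t_{2k+1},\qquad s_k=2-y_k .
\]
The Fricke--Vogt invariant $\FVI(X,Y,Z)=X^2+Y^2+Z^2-2XYZ-1$, evaluated at the half-traces of $A_k$, $B_k$, and $A_kB_k$, equals
\[
\FVI\big(\tfrac12x_k,\tfrac12x_k,\tfrac12y_k\big)=\tfrac14s_k(s_k+x_k^2-4).
\]
Where $|x_k|\le 2$, it is therefore large exactly when $|s_k|$ is large, and we use $s_k$ to measure the local coupling.

For a $2\times2$ matrix $M$, let $\widehat M=M-\frac12(\tr M)\idty$. Define
\[
P_k=\widehat A_k+\widehat B_k,\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
The trace recursion below is classical \cite{AP,Bel}, and related matrix identities appear in \cite{DP,LQY}.

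\begin{prop}\label{p:recursion}
We have $\det P_k=s_k$ and
\begin{align}
\widehat A_{k+1}&=-x_k\big((s_k-1)\widehat A_k-\widehat B_k\big),& P_{k+1}&=x_ky_kP_k,\label{eq:matrec}\\
x_{k+1}&=2-x_k^2s_k,& s_{k+1}&=x_k^2y_k^2s_k.\label{eq:tracerec}
\end{align}
\end{prop}

\begin{proof}
Drop the index $k$. The Cayley--Hamilton theorem gives $A^2=xA-\idty$, $B^2=xB-\idty$, and $ABA=yA-B^{-1}=yA+B-x\idty$. Hence
\[
ABBA=xABA-A^2=x(y-1)A+xB+(1-x^2)\idty,
\]
and the same holds with $A$ and $B$ exchanged.
Taking traceless parts and traces gives \eqref{eq:matrec} and the formula for $x_{k+1}$.
Next, $\tr\widehat A^2=\tr\widehat B^2=\frac12x^2-2$ and $\tr\widehat A\widehat B=y-\frac12x^2$, so $\det P=-\frac12\tr P^2=2-y$.
The formula for $s_{k+1}$ follows by taking determinants in \eqref{eq:matrec}.
\end{proof}

We need some standard Floquet theory; see, for example, \cite{DF}.
Given an $N$-periodic potential, let $M_n=Y_{n+N-1}\cdots Y_n$ and $x=\tr M_n$.
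Then $x$ is a polynomial in $E$ of degree $N$, and $x-\xi$ has $N$ simple real zeros for each $\xi\in(-2,2)$.
If $x(E)=2\cos\theta$ with $0<\theta<\pi$, there is a \emph{Bloch solution} $\phi$ with $\phi(n+N)=e^{i\theta}\phi(n)$.
We normalize it so that $|\phi|^2$ sums to one over a period.
Primes denote derivatives in $E$.

\begin{lemma}\label{l:bloch}
If $|x(E)|<2$, then $\Real\big(\Phi(n)\Phi(n)^*\big)=\widehat M_nJ/x'$ for every $n$, and this matrix is positive definite.
\end{lemma}

\begin{proof}
Both $\Real(\Phi(n)\Phi(n)^*)$ and $\widehat M_nJ$ are nonzero real symmetric solutions of $M_nXM_n^\top=X$.
Since $M_n$ is conjugate to a rotation by $\pm\theta$, these solutions form a line spanned by a positive definite matrix.
When $n$ increases by one, both matrices transform by $X\mapsto Y_nXY_n^\top$.
So they are proportional, with a factor independent of $n$.
To find the factor, sum the upper left entries over a period.
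The first sum is $1$. The second is
\[
-\sum_n(M_n)_{12}=\sum_n\tr\big(M_nY_n^{-1}Y_n'\big)=x'.\qedhere
\]
\end{proof}

On $\{|x_k|<2\}$ we thus have positive definite matrices and a positive function
\[
W_k^0=\frac{\widehat A_kJ}{x_k'},\qquad W_k^1=\frac{\widehat B_kJ}{x_k'},\qquad
w_k=\tr(W_k^0+W_k^1)=\frac{\tr P_kJ}{x_k'} .
\]
The next formula ties the spectral weight $w_k$ to the local coupling.

\begin{prop}\label{p:weight}
On $\{|x_k|<2\}$ we have $s_k>0$ and $s_1>0$, and
\begin{equation}\label{eq:weight}
w_k=\kappa\,\frac{\sqrt{s_k}}{|x_k'|},\qquad\text{where}\quad \kappa=\frac{|\tr P_1J|}{\sqrt{s_1}}
\end{equation}
does not depend on $k$. Moreover, $\kappa\geq2$ and $\kappa^{-2}w_k\le\tr W_k^0\le w_k$ on this set.
\end{prop}

\begin{proof}
The positive definite matrix $W=W_k^0+W_k^1$ has determinant $s_k/(x_k')^2$, so $s_k>0$.
By Proposition~\ref{p:recursion}, $P_k=qP_1$ and $s_k=q^2s_1$ with $q=\prod_{j<k}x_jy_j$.
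This gives $s_1>0$ and \eqref{eq:weight}.
It also gives $\kappa^2=(\tr W)^2/\det W\geq4$.
Finally, $\det W_k^0=\det W_k^1$ implies
\[
\kappa^{-2}w_k^2=\det W=\tr(W_k^0\adj W)\le(\tr W_k^0)\,w_k .\qedhere
\]
\end{proof}

We call the zeros of $x_k$ the \emph{nodes of generation $k$}.
They are the eigenvalues of $\Delta+V_k^a$ acting on sequences with $\phi(n+N_k)=i\phi(n)$, a space that we identify with $\ell^2([-N_k/2,N_k/2))$.
The corresponding Bloch solutions form an orthonormal basis of this space.
All nodes lie in one compact interval.
By Lemma~\ref{l:bloch}, the sum of the spectral measures of $\delta_0$ and $\delta_{-1}$ for this finite matrix is
\[
\mu_k^a=\sum_{x_k(E)=0}\tr W_k^a(E)\,\delta_E .
\]
In particular,
\begin{equation}\label{eq:sumrule}
\sum_{x_k(E)=0}w_k(E)=4 .
\end{equation}

\begin{lemma}\label{l:limit}
As $k\to\infty$, we have $\mu_k^a\to\mu^a$ weakly, and the Lebesgue measure of $\{|x_k|\le1\}$ tends to zero.
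\end{lemma}

\begin{proof}
By \eqref{eq:agree}, any given moment of $\mu_k^a$ equals that of $\mu^a$ once $k$ is large. This proves the first claim.

For the second, we use a theorem of Lenz \cite{Lenz}: a finitely valued potential that is aperiodic and linearly recurrent has spectrum of zero Lebesgue measure.
(Linear recurrence means that, for some $C$, each subword of length $n$ occurs in each subword of length $Cn$.)
The Thue--Morse sequence has both properties.
So does $V^0$, because $v_0$ and $v_1$ are distinct and have equal length.

Suppose $|x_k(E)|\le1$, and let $\phi$ be the Bloch solution for $V_k^0$.
There is $n\in[-N_k,0)$ with $\|\Phi(n)\|^2\le2/N_k$.
The vector $u=\chi_{[n,n+N_k)}\phi$ has norm one, and \eqref{eq:agree} gives $\|(H-E)u\|^2=2\|\Phi(n)\|^2\le4/N_k$.
Hence $\{|x_k|\le1\}$ lies in the closed $2N_k^{-1/2}$-neighborhood of the compact null set $\spec H$.
\end{proof}

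\section{Strongly Coupled Bands}

In this section we show that bands with large $s_k$ pass almost all of their weight to the next generation, and that the other bands eventually have almost no weight.
For a node $E$ of generation $k$, let $I(E)$ be the connected component of $\{|x_k|\le1\}$ that contains $E$.
The intervals of one generation are disjoint, and $x_k$ maps each of them diffeomorphically onto $[-1,1]$.
We use $x=x_k$ as a coordinate on $I(E)$.
The comparison between $|I(E)|$ and $1/|x_k'(E)|$ in the next lemma is a variant of an estimate of Last \cite{Last}.

\begin{lemma}\label{l:distortion}
On $I(E)$ we have
\[
\big|\partial_x\log|x_k'|\big|\le1,\qquad |\partial_x\log w_k|\le2,\qquad|\partial_x\log s_k|\le2 .
\]
In particular, $2e^{-1}\le|I(E)|\,|x_k'(E)|\le2e$.
\end{lemma}

\begin{proof}
Let $f$ be a real polynomial of degree at most $N_k$ such that $f/x_k'>0$ on $\{|x_k|<2\}$.
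For $\xi\in(-2,2)$, the rational function $f/(x_k-\xi)$ is bounded at infinity and has only simple real poles, all with positive residues.
It therefore decreases between its poles, which means that $(x_k-\xi)f'\le fx_k'$.
Divide by $fx_k'$ and let $\xi\to\pm2$. This yields
\[
|f'|\le|x_k'|\,|f|\quad\text{on }\{|x_k|\le1\}.
\]
The choices $f=x_k'$ and $f=\tr P_kJ$ give the first two bounds.
Next, let $X=P_kJ$, which is a definite symmetric matrix on $I(E)$.
The choices $f=\langle u,Xu\rangle$ with $u\in\bbR^2\setminus\{0\}$ show that both eigenvalues of $X^{-1}X'$ have modulus at most $|x_k'|$.
Since $s_k'/s_k=\tr X^{-1}X'$, the third bound follows.
\end{proof}

Fix a sufficiently large absolute constant $K_0\geq100$.
A node $E$ of generation $k$ is \emph{strong} if $s_k(E)\ge K_0$.
All constants implicit in $O(\cdot)$ are absolute.
The twofold branching in part (1) below was observed in \cite{LQY}.
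The conservation law in part (3) is the main new point.

\begin{prop}\label{p:split}
Let $E$ be a strong node of generation $k$, and put $s=s_k(E)$.
There are two nodes $E_\pm$ of generation $k+1$, the \emph{children} of $E$, with the following properties.
\begin{enumerate}
\item $I(E)\cap\{|x_{k+1}|\le1\}=I(E_+)\cup I(E_-)$, and $|x_k|\le5s^{-1/2}$ on this set.
\item $s^2\le s_{k+1}(E_\pm)\le4s^2$. In particular, $E_\pm$ are strong.
\item $w_{k+1}(E_\pm)=\frac12w_k(E)\big(1+O(s^{-1/2})\big)$.
\item $W_{k+1}^0\le\frac12\big(1+O(s^{-1/2})\big)W_k^0$ on $I(E_+)\cup I(E_-)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $g=\partial_x\log s_k$, so that $|g|\le2$ and $s_k\geq e^{-2}s$ on $I(E)$.
By \eqref{eq:tracerec}, $2-x_{k+1}=x^2s_k$.
This function vanishes at $x=0$ and exceeds $4$ at $x=\pm1$.
Its logarithmic derivative is $2/x+g$, so it is strictly decreasing for $x<0$ and strictly increasing for $x>0$.
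Hence $\{1\le x^2s_k\le3\}$ consists of two intervals in the interior of $I(E)$.
Each is a component of $\{|x_{k+1}|\le1\}$, and $x^2\le3e^2/s$ on both.
This proves (1).

By Lemma~\ref{l:distortion}, on these two intervals $s_k$ and $w_k$ differ from their values at $E$ by factors $1+O(s^{-1/2})$.
At $E_\pm$ we have $x^2s_k=2$, so \eqref{eq:tracerec} gives
\[
s_{k+1}(E_\pm)=2\big(s_k(E_\pm)-2\big)^2=2s^2\big(1+O(s^{-1/2})\big).
\]
This proves (2).

Differentiating \eqref{eq:tracerec} gives $x_{k+1}'=-x\,x_k's_k(2+xg)$.
Together with \eqref{eq:matrec}, this shows that on $I(E_+)\cup I(E_-)$,
\[
W_{k+1}^0=\frac{(s_k-1)W_k^0-W_k^1}{s_k(2+xg)},\qquad
w_{k+1}=\frac{s_k-2}{s_k(2+xg)}\,w_k .
\]
Since $xg=O(s^{-1/2})$ and $W_k^0,W_k^1\geq0$, we obtain (3) and (4).
\end{proof}

Let $F$ be a strong node of generation $j$, and put $s=s_j(F)$.
For $k\geq j$, let $G_k(F)$ be the set of its $2^{k-j}$ descendants of generation $k$.
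From here on, $c$ and $C$ denote positive constants that may depend on $v_0$, $v_1$, and $F$, but not on $k$ or on the descendant.

By Proposition~\ref{p:split}(2), every $E\in G_k(F)$ satisfies $s^{2^{k-j}}\le s_k(E)\le(4s)^{2^{k-j}}$.
The errors in parts (3) and (4) therefore sum to $O(s^{-1/2})$ along any line of descent.
We conclude that, for $E\in G_k(F)$,
\begin{gather}
w_k(E)=2^{j-k}w_j(F)\big(1+O(s^{-1/2})\big),\label{eq:conserve}\\
W_k^0(E)\le C2^{m-k}W_m^0(E)\qquad(j\le m\le k).\label{eq:matrixdecay}
\end{gather}
We take $K_0$ so large that the last factor in \eqref{eq:conserve} lies in $[\frac12,2]$.
Since $s_1>0$ on the compact interval $I(F)$, we have $2\le\kappa\le C$ there.
Proposition~\ref{p:weight} and the bound $w_k(E)\le4$ now give
\begin{equation}\label{eq:sizes}
c2^{-k}\le\tr W_k^0(E)\le C2^{-k},\qquad e^{c2^k}\le|x_k'(E)|\le e^{C2^k}.
\end{equation}
Finally, $|x_k|\le\frac12$ on the intervals of the children of $E$. So Lemma~\ref{l:distortion} gives
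\begin{equation}\label{eq:geometry}
|I(E)|\le Ce^{-c2^k},\qquad
\operatorname{dist}\big(I(E_\pm),\,\bbR\setminus I(E)\big)\geq e^{-C2^k}.
\end{equation}

\begin{prop}\label{p:exhaust}
For every $\delta>0$ there are $k_0$ and a set $\calR$ of strong nodes of generation $k_0$ with the following property.
For all $k\geq k_0$, the set $G_k=\bigcup_{F\in\calR}G_k(F)$ satisfies
\[
\sum_{x_k(E)=0,\ E\notin G_k}w_k(E)\le\delta .
\]
\end{prop}

\begin{proof}
We first show that, for each fixed $K$,
\begin{equation}\label{eq:weak}
\lim_{k\to\infty}\ \sum_{x_k(E)=0,\ s_k(E)<K}w_k(E)=0 .
\end{equation}
Let $Z$ be the finite set of real zeros of the nonconstant polynomial $s_1$.
On $Z$ we have $x_k=2$ for all $k\geq2$, by \eqref{eq:tracerec}.
By \eqref{eq:agree} and the Cayley--Hamilton theorem, a solution for $V^0$ or $V^1$ at an energy in $Z$ obeys
\[
\Phi(N_k)+\Phi(-N_k)=2\Phi(0)\qquad(k\geq2).
\]
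It cannot be square-summable unless it vanishes. Hence $(\mu^0+\mu^1)(Z)=0$.

Given $\eta>0$, choose a closed neighborhood $U$ of $Z$ with $(\mu^0+\mu^1)(U)<\eta$.
By Lemma~\ref{l:limit}, the nodes in $U$ contribute less than $\eta$ to the sum in \eqref{eq:weak} when $k$ is large.
At nodes outside $U$, the function $\kappa$ is bounded by a constant $C_U$ independent of $k$.
By \eqref{eq:weight} and Lemma~\ref{l:distortion}, these nodes contribute at most
\[
C_U\sqrt K\sum_{x_k(E)=0}\frac1{|x_k'(E)|}\le\frac e2\,C_U\sqrt K\,\big|\{|x_k|\le1\}\big|,
\]
which tends to zero by Lemma~\ref{l:limit}. This proves \eqref{eq:weak}.

Now take $K\geq K_0$, and choose $k_0$ for which the sum in \eqref{eq:weak} is less than $\delta/2$.
Let $\calR$ consist of the nodes of generation $k_0$ with $s_{k_0}\geq K$.
Distinct members of $\calR$ have disjoint sets of descendants.
By \eqref{eq:sumrule} and \eqref{eq:conserve}, the total weight of $G_k$ is at least $4-\delta/2-O(K^{-1/2})$ for every $k\geq k_0$.
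If $K$ was chosen large enough, a second application of \eqref{eq:sumrule} finishes the proof.
\end{proof}

\section{The Limiting Cantor Sets and Consequences}

For a strong node $F$ of generation $j$, define
\[
\Gamma_F=\bigcap_{k\geq j}\ \bigcup_{E\in G_k(F)}I(E).
\]
By Proposition~\ref{p:split} and \eqref{eq:geometry}, this is a Cantor set.
Let $\nu_F$ be the probability measure on $\Gamma_F$ with $\nu_F(I(E))=2^{j-k}$ for all $E\in G_k(F)$.
It is the weak limit of the normalized counting measures $\nu_{F,k}$ on $G_k(F)$.

\begin{prop}\label{p:cantor}
The set $\Sigma_\II$ is the union of the countably many sets $\Gamma_F$.
Each $\Gamma_F$ has upper box dimension zero, and $c\,\nu_F\le\calH^h|_{\Gamma_F}\le C\nu_F$.
For $E\in\Gamma_F$ and small $\varepsilon>0$,
\begin{equation}\label{eq:regular}
c\,h(\varepsilon)\le\nu_F([E-\varepsilon,E+\varepsilon])\le C\,h(\varepsilon).
\end{equation}
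\end{prop}

\begin{proof}
On $\Gamma_F$ we have $|x_k|\le1$ and $s_k\geq e^{-2}K_0>4$ for all large $k$. Hence $\Gamma_F\subseteq\Sigma_\II$.

Conversely, evaluate everything at a point $E\in\Sigma_\II$, and let $k$ be large.
From $|x_{k+1}|\le2$ and \eqref{eq:tracerec} we get $0\le x_k^2s_k\le4$.
Also $x_k\neq0$, since otherwise $y_{k+1}=2$.
So $s_k\geq0$, and then $|y_k|>2$ forces $s_k>4$ and $|x_k|<1$.
It follows that
\[
s_{k+1}=(2-x_{k+1})(s_k-2)^2>(s_k-2)^2=4+s_k(s_k-4),
\]
so $s_k\to\infty$.
By Lemma~\ref{l:distortion}, $E\in I(F)$ for a strong node $F$ of some large generation.
Proposition~\ref{p:split}(1) then shows inductively that $E\in\Gamma_F$.

For $E\in\Gamma_F$, let $I_k$ be the interval of generation $k$ that contains $E$.
By \eqref{eq:geometry}, $I_k$ contains the ball of radius $e^{-C2^k}$ about $E$ and is contained in the ball of radius $Ce^{-c2^k}$.
Since $\nu_F(I_k)=2^{j-k}$, this proves \eqref{eq:regular}.
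The upper bound in \eqref{eq:regular} gives $\calH^h|_{\Gamma_F}\geq c\nu_F$ by the mass distribution principle.

For $m\geq k$, the set $\Gamma_F\cap I_k$ is covered by $2^{m-k}$ intervals of length at most $Ce^{-c2^m}$.
This shows that the upper box dimension is zero, and that $\calH^h(\Gamma_F\cap I_k)\le C2^{-k}$.
Every relatively open subset of $\Gamma_F$ is a countable disjoint union of such sets $\Gamma_F\cap I_k$.
By outer regularity, $\calH^h|_{\Gamma_F}\le C\nu_F$.
\end{proof}

The main results now follow.

\begin{proof}[{\bf Proof of Theorem~\ref{t:measure}}]
Let $F$ be a strong node.
By \eqref{eq:sizes}, $\mu_k^0\geq c\,\nu_{F,k}$, so Lemma~\ref{l:limit} gives $\mu\geq c\,\nu_F$.
By Proposition~\ref{p:cantor}, every $\mu$-null set is therefore null for $\calH^h|_{\Sigma_\II}$.

Conversely, given $\delta>0$, take $\calR$ from Proposition~\ref{p:exhaust}.
By \eqref{eq:sizes},
\[
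\mu_k^0\le C\sum_{F\in\calR}\nu_{F,k}+\rho_k ,
\]
where $\rho_k$ is a positive measure of mass at most $\delta$ on the nodes of generation $k$.
Passing to the limit along a subsequence gives $\mu\le C\sum_{F\in\calR}\nu_F+\rho$, where $\rho$ has mass at most $\delta$.
So every Borel set that is null for $\calH^h|_{\Sigma_\II}$ has $\mu$-measure at most $\delta$.
As $\delta$ is arbitrary, (1) follows.

In particular, $\nu_F$ is equivalent to $\mu|_{\Gamma_F}$.
By the differentiation theorem for Radon measures \cite[Chapter~2]{Mat}, the ratio of $\nu_F([E-\varepsilon,E+\varepsilon])$ to $\mu([E-\varepsilon,E+\varepsilon])$ has a finite positive limit as $\varepsilon\downarrow0$ for $\mu$-almost every $E\in\Gamma_F$.
Now \eqref{eq:regular} gives (2).
Part (3) holds because $\Sigma_\II$ is a countable union of sets of upper box dimension zero.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{c:generic}}]
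We use a Baire category argument in the manner of \cite{Simon}.
Let $\mathcal O_n$ be the set of $\omega\in\Omega$ for which there are open intervals $U_1,U_2,\dots$ with
\[
\sum_i|U_i|^{1/n}<2^{-n},\qquad\mu_\omega\Big(\bigcup_iU_i\Big)>2-2^{-n}.
\]
The map $\omega\mapsto\mu_\omega$ is weakly continuous, so $\mathcal O_n$ is open.
Shifting $\omega$ does not change the null sets of $\mu_\omega$.
By Theorem~\ref{t:measure}, $\mathcal O_n$ therefore contains the orbit of $\omega_\star$, which is dense.
If $\omega\in\bigcap_n\mathcal O_n$, then $\mu_\omega$ is carried by the limit superior of the corresponding open sets, and that set has Hausdorff dimension zero.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:dynamics}}]
Since $e^{-itH}$ is unitary, it suffices to treat finitely supported unit vectors $\psi$.
Fix $\delta>0$, and take $k_0$, $\calR$, and $G_k$ from Proposition~\ref{p:exhaust}.
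The constants $c$ and $C$ may now depend on the finite set $\calR$.
Write $\chi_m=\chi_{[-N_m,N_m)}$.
For a node $E$ of generation $k$, let $\phi_E$ be the Bloch solution for $V_k^0$.
\medskip

{\bf (i) Approximate eigenvectors.}
Let $k>k_0$ and $E\in G_k$.
The matrices $M_n$ for $V_k^0$ at $n=N_{k-1}$ and $n=-N_{k-1}$ are $A_{k-1}^2B_{k-1}^2$ and $B_{k-1}^2A_{k-1}^2$, respectively.
At $E$ we have $|x_{k-1}|\le1$ and $x_{k-1}^2s_{k-1}=2$.
Proposition~\ref{p:weight} gives
\[
\|\widehat A_{k-1}\|=|x_{k-1}'|\,\|W^0_{k-1}\|\le|x_{k-1}'|\,w_{k-1}=\kappa\sqrt{s_{k-1}} .
\]
Hence
\[
\|A_{k-1}^2\|=\|x_{k-1}A_{k-1}-\idty\|\le2+\sqrt2\,\kappa\le C,
\]
and the same bound holds for $B_{k-1}^2$.
By Lemma~\ref{l:bloch}, $\|\Phi(n)\|^2=\tr(M_nJ)/x_k'\le2\|M_n\|/|x_k'|$.
Using \eqref{eq:agree} and \eqref{eq:sizes}, we obtain
\begin{equation}\label{eq:quasimode}
\|(H-E)\chi_{k-1}\phi_E\|^2=\|\Phi_E(N_{k-1})\|^2+\|\Phi_E(-N_{k-1})\|^2\le Ce^{-c2^k}.
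\end{equation}

{\bf (ii) The upper bound.}
For large $k$, the support of $\psi$ lies in $[-N_{k-1},N_{k-1})$.
Expanding in the Bloch basis gives
\[
\psi=\sum_{x_k(E)=0}b_E\,\chi_{k-1}\phi_E,\qquad b_E=\sum_n\overline{\phi_E(n)}\psi(n),\qquad\sum_E|b_E|^2=1 .
\]
Transfer matrices over a fixed finite range are bounded uniformly over all nodes.
Therefore $|b_E|^2\le C_\psi\|\Phi_E(0)\|^2\le C_\psi w_k(E)$, with $C_\psi$ independent of $k$ and $\delta$.
By orthonormality and Proposition~\ref{p:exhaust}, the terms with $E\notin G_k$ sum to a vector of norm at most $(C_\psi\delta)^{1/2}$.
Put
\[
\Psi_k(t)=\sum_{E\in G_k}b_Ee^{-itE}\chi_{k-1}\phi_E .
\]
We have $\|(e^{-itH}-e^{-itE})u\|\le t\|(H-E)u\|$ for $t\geq0$, and $\#G_k\le C2^k$.
So \eqref{eq:quasimode} yields a constant $c_1>0$ with
\[
\|e^{-itH}\psi-\Psi_k(t)\|\le(C_\psi\delta)^{1/2}+Cte^{-c_12^k}.
\]
For large $T$, let $k=k(T)$ be the least integer with $c_12^k\geq2\log T$. Then
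\begin{equation}\label{eq:approx}
\sup_{0\le t\le T}\|e^{-itH}\psi-\Psi_k(t)\|\le(C_\psi\delta)^{1/2}+\frac CT,
\qquad c\log^2T\le N_k\le C\log^2T .
\end{equation}
The vector $\Psi_k(T)$ is supported in $[-N_{k-1},N_{k-1})$.
So for large $R$, the limit superior in \eqref{eq:upper} is at most $(C_\psi\delta)^{1/2}$.
As $\delta$ is arbitrary, \eqref{eq:upper} follows.
\medskip

{\bf (iii) Mass near the origin.}
We claim that
\begin{equation}\label{eq:mass}
\|\chi_m\phi_E\|^2\le C2^{m-k}\qquad(E\in G_k,\ k_0\le m\le k).
\end{equation}
By \eqref{eq:agree}, the potentials $V^0_k$ and $V_m^0$ agree on $[-N_m,N_m)$.
For $n$ in this range there is thus a real vector $u_n$ such that $\phi(n)=u_n^\top\Phi(0)$ for every solution at energy $E$ for either potential.
Lemma~\ref{l:bloch} and \eqref{eq:matrixdecay} give
\[
\|\chi_m\phi_E\|^2=\sum_{n=-N_m}^{N_m-1}u_n^\top W_k^0(E)u_n\le C2^{m-k}\sum_{n=-N_m}^{N_m-1}u_n^\top W_m^0(E)u_n .
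\]
The last sum is the mass of the Bloch solution for $V_m^0$ over two periods, so it equals $2$.
This proves \eqref{eq:mass}.
\medskip

{\bf (iv) The lower bound.}
Keep $k=k(T)$.
By \eqref{eq:geometry}, there is $C_1\geq c_1$ with the following property: for $k_0\le j<k$, two members of $G_k$ with different ancestors in generation $j$ are at least $e^{-C_12^j}$ apart.
Let $j$ be the largest integer with $C_12^j\le\frac12\log T$.
For large $T$ we have $k_0\le j<k$ and $2^{k-j}\le C$.
Hence, for each $E\in G_k$,
\[
\sum_{E'\in G_k}\Big|\frac1T\int_0^Te^{it(E-E')}\,dt\Big|\le2^{k-j}+\frac{2\,\#G_k}{\sqrt T}\le C .
\]
Fix $q\in\bbN$ and put $m=k-q$.
Expanding the square, and using \eqref{eq:mass} and $2|b_Eb_{E'}|\le|b_E|^2+|b_{E'}|^2$, we find for large $T$ that
\[
\frac1T\int_0^T\|\chi_m\Psi_k(t)\|^2\,dt\le C2^{-q},
\]
with $C$ independent of $q$.
By \eqref{eq:approx}, $N_m\geq c4^{-q}\log^2T$.
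So for $r<c4^{-q}$, the limit superior in \eqref{eq:lower} is at most $2C_\psi\delta+C2^{-q}$.
Letting first $q\to\infty$ and then $\delta\to0$ proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:main}}]
Apply parts (1) and (3) of Theorem~\ref{t:measure} with $\ell=1$, $v_0=\lambda$, and $v_1=-\lambda$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:main2}}]
Apply Theorem~\ref{t:dynamics} with the same choice of words.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} F.~Axel and J.~Peyri\`ere, Spectrum and extended states in a harmonic chain with controlled disorder: effects of the Thue--Morse symmetry, \emph{J. Stat. Phys.} 57 (1989), 1013--1047.

\bibitem{Bel} J.~Bellissard, Spectral properties of Schr\"odinger's operator with a Thue--Morse potential, in \emph{Number Theory and Physics (Les Houches, 1989)}, Springer, 1990, 140--150.

\bibitem{BG} A.~Bovier and J.-M.~Ghez, Spectral properties of one-dimensional Schr\"odinger operators with potentials generated by substitutions, \emph{Comm. Math. Phys.} 158 (1993), 45--66.

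\bibitem{DF} D.~Damanik and J.~Fillman, \emph{One-Dimensional Ergodic Schr\"odinger Operators, II. Specific Classes}, Amer. Math. Soc., 2024.

\bibitem{DFG} D.~Damanik, J.~Fillman, and A.~Gorodetski, Continuum Schr\"odinger operators associated with aperiodic subshifts, \emph{Ann. Henri Poincar\'e} 15 (2014), 1123--1144.

\bibitem{DKL} D.~Damanik, R.~Killip, and D.~Lenz, Uniform spectral properties of one-dimensional quasicrystals, III. $\alpha$-continuity, \emph{Comm. Math. Phys.} 212 (2000), 191--204.

\bibitem{DT} D.~Damanik and S.~Tcheremchantsev, Power-law bounds on transfer matrices and quantum dynamics in one dimension, \emph{Comm. Math. Phys.} 236 (2003), 513--534.

\bibitem{DP} F.~Delyon and J.~Peyri\`ere, Recurrence of the eigenstates of a Schr\"odinger operator with automatic potential, \emph{J. Stat. Phys.} 64 (1991), 363--368.

\bibitem{FL} J.~Fillman and A.~Luna, On the spectra of sieved Schr\"odinger operators, arXiv preprint, May 2025.

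\bibitem{HKS} A.~Hof, O.~Knill, and B.~Simon, Singular continuous spectrum for palindromic Schr\"odinger operators, \emph{Comm. Math. Phys.} 174 (1995), 149--159.

\bibitem{JL} S.~Jitomirskaya and Y.~Last, Power law subordinacy and singular spectra, II. Line operators, \emph{Comm. Math. Phys.} 211 (2000), 643--658.

\bibitem{Last} Y.~Last, Zero measure spectrum for the almost Mathieu operator, \emph{Comm. Math. Phys.} 164 (1994), 421--432.

\bibitem{Lenz} D.~Lenz, Singular spectrum of Lebesgue measure zero for one-dimensional quasicrystals, \emph{Comm. Math. Phys.} 227 (2002), 119--130.

\bibitem{LL} Q.~Liu and Y.~Lv, The Hausdorff dimension of the spectrum of the Thue--Morse Hamiltonian, arXiv:2609.12782.

\bibitem{LQ} Q.~Liu and Y.~Qu, On the Hausdorff dimension of the spectrum of the Thue--Morse Hamiltonian, \emph{Comm. Math. Phys.} 338 (2015), 867--891.

\bibitem{LQY} Q.~Liu, Y.~Qu, and X.~Yao, ``Mixed spectral nature'' of Thue--Morse Hamiltonian, arXiv:1512.08011. See also: Unbounded trace orbits of Thue--Morse Hamiltonian, \emph{J. Stat. Phys.} 166 (2017), 1509--1557. Numbering refers to the arXiv version.

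\bibitem{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.

\bibitem{Simon} B.~Simon, Operators with singular continuous spectrum: I. General operators, \emph{Ann. of Math.} 141 (1995), 131--145.

\bibitem{Sinai} Ya.~G.~Sinai, The limiting behavior of a one-dimensional random walk in a random medium, \emph{Theory Probab. Appl.} 27 (1982), 256--268.

\end{thebibliography}

\end{document}
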